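\documentclass[11pt,leqno]{amsart}
\usepackage[letterpaper, margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\def\a{\alpha}
\def\b{\beta}
\def\l{\lambda}
\def\e{\varepsilon}
\def\p{\partial}
\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\fv{\mathfrak{v}}
\def\fz{\mathfrak{z}}
\def\la{\langle}
\def\ra{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{On the Szeg\H{o}--Weinberger inequality and harmonic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P15, 53C25, 53C30, 58J50}
\keywords{Neumann eigenvalue, Robin eigenvalue, harmonic manifold, Damek--Ricci space}

\begin{abstract}
We ask on which Riemannian manifolds geodesic balls maximize the first nonzero Neumann eigenvalue, the first nonzero Steklov eigenvalue, or the second Robin eigenvalue at fixed volume. We first show that such a manifold is harmonic, even if only small balls are assumed to be maximizers. We then prove that balls of all radii are the unique maximizers in every Damek--Ricci space, for Robin parameters between the Steklov and Neumann values. Consequently, a noncompact simply connected homogeneous manifold satisfies the Szeg\H{o}--Weinberger inequality if and only if it is a Euclidean, real hyperbolic or Damek--Ricci space.
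\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M^n,g)$ is a complete connected Riemannian manifold with $n\ge2$. Given a bounded Lipschitz domain $\Omega\subset M$ with outer normal $\nu$ and a number $\a\in\R$, we write $\l_{1,\a}(\Omega)<\l_{2,\a}(\Omega)\le\cdots$ for the eigenvalues of the Robin problem
\begin{equation}\label{robin}
-\Delta u=\l u\ \text{ in }\Omega,\qquad \p_\nu u+\a u=0\ \text{ on }\p\Omega .
\end{equation}
Thus $\mu_1(\Omega)=\l_{2,0}(\Omega)$ is the first nonzero Neumann eigenvalue. The first nonzero Steklov eigenvalue $\sigma_1(\Omega)$ is also determined by \eqref{robin}, because the min-max principle gives
\begin{equation}\label{sign}
\operatorname{sign}\l_{2,\a}(\Omega)=\operatorname{sign}\big(\sigma_1(\Omega)+\a\big)\qquad\text{for }\a\le0 .
\end{equation}
We call a domain a \emph{maximizer} of one of these eigenvalues if no bounded Lipschitz domain in $M$ of the same volume has a larger one.

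Euclidean balls are maximizers of $\mu_1$ by the theorem of Szeg\H{o} \cite{Szego} and Weinberger \cite{Weinberger}, and of $\sigma_1$ by that of Weinstock \cite{Weinstock} and Brock \cite{Brock}. Freitas and Laugesen \cite{FL} joined the two results through $\l_{2,\a}$. In real hyperbolic space, see \cite{AB} for $\mu_1$ and \cite{LWW1} for $\l_{2,\a}$. The noncompact rank one symmetric spaces were treated by Aithal and Santhanam \cite{AS} for $\mu_1$, by Binoy and Santhanam \cite{BS} and Castillon and Ruffini \cite{CR} for $\sigma_1$, and by Li, Wang and Wu \cite{LWW2} for $\l_{2,\a}$. Reciprocal sums of Neumann eigenvalues in these spaces are studied in \cite{Meng}.

All of these spaces are two-point homogeneous, and the proofs use this. One would like to know which geometric property is really responsible for the inequalities. The expansions of Fall and Weth \cite{FW1,FW2} give one obstruction: a small ball is beaten by an ellipsoid unless the Ricci tensor at its center is a multiple of the metric. This gives no information on Einstein manifolds. We show that there is an obstruction at every even order. Recall that $M$ is \emph{harmonic} if the volume density in normal coordinates is radial near every point.

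\begin{theorem}\label{rigid}
Consider one of the eigenvalues $\mu_1$, $\sigma_1$, or $\l_{2,\a}$ with $\a\in\R$ fixed. Suppose that, for each $p\in M$, all sufficiently small geodesic balls centered at $p$ are maximizers of this eigenvalue. Then $M$ is harmonic.
\end{theorem}

For example, a closed simply connected manifold with this property is a rank one symmetric space, by Szab\'o's theorem \cite{Szabo}.

The second part of the paper concerns the converse. Damek and Ricci \cite{DR} constructed a family of homogeneous harmonic Hadamard manifolds. It contains the complex, quaternionic and octonionic hyperbolic spaces, but most of its members are not symmetric. On a harmonic manifold whose geodesic spheres $S_r$ have mean curvature $h(r)$, the linear coordinate functions are eigenfunctions of $S_r$ with eigenvalue $-h'(r)$; see \cite[Section 7]{KP}. Castillon and Ruffini \cite[Section 3]{CR} raised the question whether they produce the \emph{first} nonzero Steklov eigenvalue of the ball, and answered it for noncompact rank one symmetric spaces. There the spheres are homogeneous and their whole spectrum is known \cite{BLP}. In the other Damek--Ricci spaces the spheres are not homogeneous, and their Laplacian is much more complicated; see \cite{Camporesi} for the seven-dimensional example. We prove in Proposition \ref{sphere} that $-h'(r)$ is nevertheless their first nonzero eigenvalue. This leads to the following result.

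\begin{theorem}\label{DRthm}
Let $\Omega$ be a bounded Lipschitz domain in a Damek--Ricci space, and let $\Omega^*$ be a geodesic ball with $|\Omega^*|=|\Omega|$. Then
\[
\l_{2,\a}(\Omega)\le\l_{2,\a}(\Omega^*)\qquad\text{for }-\sigma_1(\Omega^*)\le\a\le0,
\]
and the inequality is strict unless $\Omega$ is a geodesic ball.
\end{theorem}

Together, the two theorems settle the question for noncompact simply connected homogeneous spaces.

\begin{theorem}\label{classify}
For a noncompact simply connected homogeneous Riemannian manifold $M$, the following are equivalent.
\begin{enumerate}
\item All sufficiently small geodesic balls are maximizers of $\mu_1$.
\item All sufficiently small geodesic balls are maximizers of $\sigma_1$.
\item Every geodesic ball $B$ is smooth and is a maximizer of $\l_{2,\a}$ for all $\a\in[-\sigma_1(B),0]$.
\item Up to scaling, $M$ is a Euclidean, real hyperbolic or Damek--Ricci space.
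\end{enumerate}
\end{theorem}

We do not prove the converse of Theorem \ref{rigid} for nonhomogeneous harmonic manifolds; no simply connected example of such a manifold is known.

Section \ref{sec2} collects some identities and a first variation lemma. Theorem \ref{rigid} is proved in Section \ref{sec3}. In Section \ref{sec4} we determine the first eigenvalue of geodesic spheres in Damek--Ricci spaces, and in Section \ref{sec5} we deduce Theorems \ref{DRthm} and \ref{classify}.

\section{Preliminaries}\label{sec2}

Let $d(p,x)$ be the distance function. Write the volume element in polar coordinates $(r,\theta)$ about $p$ as $\Theta(p,x)\,dr\,d\theta$. Near the diagonal, $\Theta/d^{\,n-1}$ is smooth and symmetric in $(p,x)$, and $\Delta_xd=\p_r\log\Theta$; see \cite[Chapter 6]{Besse}.

The components of $\theta$ in an orthonormal basis of $T_pM$ are $\theta_i=-\p_{p_i}d$. Applying $\Delta_p$ to $|\nabla_xd|^2=1$ gives
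\begin{equation}\label{eik}
\sum_i|\nabla\theta_i|^2=-\p_r(\Delta_pd).
\end{equation}
If $M$ is harmonic, then $\Delta_xd=\Delta_pd=h(d)$. Differentiating in $p$ and using \eqref{eik}, we recover the identities (cf.\ \cite{KP,CR})
\begin{equation}\label{harm}
\Delta\theta_i=h'(r)\theta_i,\qquad \sum_i|\nabla\theta_i|^2=-h'(r).
\end{equation}

Let $\Theta_0(r)$ be $r^{n-1}$ times a smooth positive even function, and let $h=\Theta_0'/\Theta_0$. We denote by $\l_h(R,\a)$ the lowest eigenvalue of
\begin{equation}\label{ode}
F''+hF'+(\l+h')F=0\ \text{ on }(0,R),\qquad F(0)=0,\quad F'(R)=-\a F(R).
\end{equation}
Its eigenfunction $F$ is smooth and odd, with $F'(0)>0$ and $F>0$ on $(0,R]$. It minimizes the quotient of $\int_0^R(F'^2-h'F^2)\Theta_0\,dr+\a F(R)^2\Theta_0(R)$ by $\int_0^RF^2\Theta_0\,dr$. Differentiating this quotient in $R$, we get
\begin{equation}\label{dR}
\p_R\l_h=\big(-h'(R)-\l_h-\a^2+\a h(R)\big)\frac{F(R)^2\Theta_0(R)}{\int_0^RF^2\Theta_0\,dr}.
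\end{equation}

The next lemma is \cite[Theorem 1.4(i)]{FW3} when $\a=0$, and the proof follows the same lines. We write $\nabla^T$ for the tangential gradient and $H=\operatorname{div}\nu$ for the mean curvature.

\begin{lemma}\label{crit}
Let $\Omega$ be a smooth maximizer of $\l=\l_{2,\a}$. On $\p\Omega$ put
\[
Q(f,\tilde f)=\la\nabla^Tf,\nabla^T\tilde f\ra-(\l+\a^2-\a H)f\tilde f .
\]
Then there are finitely many nonzero eigenfunctions $f_s$ for $\l$ such that $\sum_sQ(f_s,f_s)$ is constant on $\p\Omega$.
\end{lemma}

\begin{proof}
Every smooth function $V$ of mean zero on $\p\Omega$ is the normal speed of a volume preserving deformation $\Omega_t$. Transport an eigenfunction $f$ to a function $f_t$ on $\Omega_t$, and differentiate
\[
\int_{\Omega_t}(|\nabla f_t|^2-\l f_t^2)+\a\int_{\p\Omega_t}f_t^2
\]
at $t=0$. The variation of $f$ contributes nothing, because $f$ solves \eqref{robin}. What remains is
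\[
\int_{\p\Omega}\big(|\nabla f|^2-\l f^2+\a(\p_\nu+H)f^2\big)V=\int_{\p\Omega}Q(f,f)V .
\]
By first order perturbation theory, the right derivative of $\l_{2,\a}(\Omega_t)$ is the minimum of this integral over $L^2$-normalized eigenfunctions $f$.

Subtract from each such $Q(f,f)$ its mean, and take the convex hull of the resulting functions. This is a compact set in a finite-dimensional space. If it did not contain $0$, its element $V$ of least $L^2$ norm would give a positive derivative, contradicting maximality.
\end{proof}

\section{Rigidity theorem for $\l_{2,\a}$}\label{sec3}

In this section we assume the hypothesis of Theorem \ref{rigid} and treat its three cases together. For $\mu_1$ we put $\a=0$. For $\sigma_1$ we put $\a=-\sigma_1(B)$, where $B$ is the small ball under consideration; then $B$ is a maximizer of $\l_{2,\a}$ by \eqref{sign}. In every case, balls of the same sufficiently small volume about two given points have the same $\a$ and the same $\l_{2,\a}$, since both are maximizers.

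Let $\e$ be the radius of $B$. As $\e\to0$, the number $\b_\e=-\e\a$ tends to $\b=1$ in the Steklov case and to $\b=0$ otherwise. On the Euclidean unit ball $\B$, the eigenvalue $\mu=\l_{2,-\b}(\B)$ has multiplicity $n$, with eigenfunctions $F(r)\theta_i$, where $F(1)=1$. If $\b=1$, then $\mu=0$ and $F=r$. If $\b=0$, then $F$ is a multiple of $r^{1-n/2}J_{n/2}(\sqrt\mu\,r)$, and $\mu<n+2$ by testing with $x_1$. In both cases
\begin{equation}\label{facts}
0\le rF'\le F,\qquad r\le F\le1,\qquad 0<\tilde\mu:=\mu+\b^2+(n-1)\b<n+2 .
\end{equation}

We shall prove the following statement by induction on $k\ge2$.

\smallskip
\noindent$(A_k)$ \emph{There is a function $\Theta_0(r)=r^{n-1}\exp(c_1r^2+\dots+c_Nr^{2N})$ such that, for every $p\in M$,
\[
\log\frac{\Theta(p,\exp_p\xi)}{\Theta_0(|\xi|)}=P_p(\xi)+O(|\xi|^{k+1}),
\]
where $P_p$ is a homogeneous polynomial of degree $k$.}
\smallskip

Statement $(A_2)$ holds with $\Theta_0=r^{n-1}$ and $P_p=-\frac16\operatorname{Ric}_p$. The symmetry of $\Theta$ gives $P_p(-\xi)=P_p(\xi)$, so $(A_k)$ implies $(A_{k+1})$ when $k$ is odd. From now on we assume $(A_k)$ with $k$ even. Fix $o\in M$ and write
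\[
P=P_o=r^k(Y_0+Y_2+\dots+Y_k),
\]
where $Y_j$ is a spherical harmonic of degree $j$. The constant $Y_0$ is also denoted by $c(o)$.

Pull $g$ back by $x\mapsto\exp_o(\e x)$ and multiply it by $\e^{-2}$. This turns $B$ into $\B$ with a metric $g_\e$ that converges smoothly to the Euclidean one, and turns the Robin parameter into $-\b_\e$. Put $h_0=\Theta_0'/\Theta_0$ and $h_\e(r)=\e h_0(\e r)$. In the metric $g_\e$, define $\eta(p,x)=\Delta_xd-h_\e(d)$. The product $d\cdot\eta$ is smooth, and $(A_k)$ gives
\begin{equation}\label{eta}
d(p,x)\,\eta(p,x)=k\e^kP(x-p)+O(\e^{k+1}),
\end{equation}
together with all derivatives. By symmetry, $\Delta_pd=h_\e(d)+\eta(x,p)$. Hence, by \eqref{eik}, on $\p\B$ we have
\begin{equation}\label{bdry}
\begin{aligned}
H&=h_\e(1)+k\e^kP+o(\e^k),\\
\sum_i|\nabla\theta_i|^2&=-h_\e'(1)-k(k-1)\e^kP+o(\e^k).
\end{aligned}
\end{equation}

Let $\mu_\e=\l_{h_\e}(1,-\b_\e)$, and let $F_\e$ be the eigenfunction of \eqref{ode} with $F_\e(1)=1$. Then $\mu_\e\to\mu$, and $F_\e\to F$ smoothly. The functions $U_i=F_\e(r)\theta_i$ satisfy the Robin condition exactly. Let $\Pi_\e$ be the spectral projection of $(\B,g_\e)$ for the $n$ eigenvalues that converge to $\mu$, let $\Pi_0$ be its limit, and set $u_i=\Pi_\e U_i$. Finally, put
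\[
a(r)=kr^{k-1}F(r),\qquad s_i=\p_{x_i}\Big(a(r)\sum_jY_j\Big).
\]

\begin{proposition}\label{approx}
We have
\[
(\Delta_{g_\e}+\mu_\e)u_i=\e^k\Pi_0s_i+o(\e^k),\qquad u_i=U_i-\e^ke_i+o(\e^k)\ \text{ in }C^1(\overline\B),
\]
where $e_i$ solves the Euclidean problem
\[
(\Delta+\mu)e_i=(1-\Pi_0)s_i\ \text{ in }\B,\qquad \p_re_i=\b e_i\ \text{ on }\p\B,\qquad \Pi_0e_i=0 .
\]
\end{proposition}

\begin{proof}
Let $\varphi(r)=\int_0^rF_\e$. By \eqref{ode}, $\varphi''+h_\e\varphi'+\mu_\e\varphi$ is constant. Therefore
\[
(\Delta_x+\mu_\e)\,\varphi(d(p,x))=\text{const}+\frac{F_\e(d)}{d}\,(d\cdot\eta).
\]
Apply $-\p_{p_i}$ at $p=0$. The left side becomes $(\Delta_{g_\e}+\mu_\e)U_i$. By \eqref{eta}, the leading term of the last product is $\e^k$ times the function $kF(r)P/r$ evaluated at $x-p$. Hence
\[
(\Delta_{g_\e}+\mu_\e)U_i=\e^ks_i+o(\e^k)
\]
in every $C^m$ norm. Now apply $\Pi_\e$ and $1-\Pi_\e$. On the range of $1-\Pi_\e$ the operator $\Delta_{g_\e}+\mu_\e$ has a uniformly bounded inverse, so the claim follows from the Schauder estimates.
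\end{proof}

We record some identities for a spherical harmonic $Y$ of degree $j\ge1$. Write $\theta_iY=Y^+_i+Y^-_i$, where $Y_i^\pm$ is a spherical harmonic of degree $j\pm1$. Explicitly, $Y_i^-$ is the restriction of $\p_{x_i}(r^jY)/(2j+n-2)$ to the sphere. It follows that
\begin{equation}\label{split}
\p_{x_i}(aY)=s^+Y_i^++s^-Y_i^-,\qquad s^+=a'-\frac{j}{r}a,\quad s^-=a'+\frac{j+n-2}{r}a .
\end{equation}
Moreover $\sum_i\theta_iY_i^\pm=c^\pm Y$, where $c^-=j/(2j+n-2)$ and $c^+=1-c^-$ lie in $(0,1)$. Taking the spherical Laplacian of this identity, we find
\begin{equation}\label{pair}
\sum_i\la\nabla\theta_i,\nabla Y_i^+\ra=(j+n-1)c^+Y,\qquad
\sum_i\la\nabla\theta_i,\nabla Y_i^-\ra=(1-j)c^-Y .
\end{equation}
Since $a=kr^{k-1}F$, \eqref{facts} gives
\begin{equation}\label{ssign}
s^->0,\qquad s^+=kr^{k-2}\big((k-1-j)F+rF'\big)\le k(k-j)\quad\text{for }j\le k .
\end{equation}

Let $\l_\e$ be the second Robin eigenvalue of $(\B,g_\e)$. Expand the eigenfunctions $f_s$ of Lemma \ref{crit} in the basis $u_i$. We obtain a positive semidefinite matrix $C=C(\e)$, normalized to have trace $n$, such that
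\begin{equation}\label{Cid}
\sum_{i,l}C_{il}\,Q(u_i,u_l)\ \text{ is constant on }\p\B .
\end{equation}

\begin{proposition}\label{degtwo}
We have $C\to I$ as $\e\to0$, $Y_2=0$, and
\begin{equation}\label{shift}
\l_\e=\mu_\e-c(o)\,\e^k\,\frac{\int_0^1a'Fr^{n-1}dr}{\int_0^1F^2r^{n-1}dr}+o(\e^k).
\end{equation}
\end{proposition}

\begin{proof}
As $\e\to0$, we have $Q(u_i,u_l)\to\delta_{il}-(1+\tilde\mu)\theta_i\theta_l$. So for any limit point $C_0$ of $C$, the function $\la C_0\theta,\theta\ra$ is constant on the sphere. Thus $C\to I$.

In particular, $C$ is invertible for small $\e$. The $f_s$ then span the range of $\Pi_\e$, so every $u_i$ is an eigenfunction for $\l_\e$. By Proposition \ref{approx}, $\e^{-k}(\l_\e-\mu_\e)$ has a limit $\delta$, and
\[
\Pi_0s_i=-\delta F\theta_i\qquad\text{for all }i .
\]
Only $Y_0$ and $Y_2$ contribute to $\Pi_0s_i$. The contribution of $Y_0$ is $c(o)\Pi_0(a'\theta_i)$, a multiple of $F\theta_i$ with a factor independent of $i$. Write $Y_2=\la A\theta,\theta\ra$ with $A$ symmetric and traceless. By \eqref{split} and $s^->0$, its contribution is a positive multiple of $F\,(A\theta)_i$. Hence $A$ is scalar, so $A=0$, and \eqref{shift} follows.
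\end{proof}

\begin{proposition}\label{higher}
We have $Y_j=0$ for $4\le j\le k$.
\end{proposition}

\begin{proof}
By \eqref{bdry} and Propositions \ref{approx} and \ref{degtwo}, on $\p\B$ the sum $\sum_iQ(u_i,u_i)$ equals a constant minus $\e^kW+o(\e^k)$, where
\[
W=k(k-1+\b)P+2\sum_i\big(\la\nabla^T\theta_i,\nabla^Te_i\ra-\tilde\mu\,\theta_ie_i\big).
\]
Write $C=I+C'$, so that $C'$ is traceless. Then \eqref{Cid} says that
\[
\e^kW+(1+\tilde\mu)\la C'\theta,\theta\ra=\text{const}+o(\e^k)+o(|C'|).
\]
Projecting onto harmonics of degree two gives $|C'|=O(\e^k)$. Projecting onto higher degrees then shows that $W$ has no component of degree $j\ge4$.

We now compute that component. The term $Y_0$ contributes a multiple of $\theta_i$ to $e_i|_{\p\B}$, and hence a constant to $W$. For $j\ge4$ and $Y=Y_j$, formula \eqref{split} shows that the contribution to $e_i|_{\p\B}$ is $e^+Y_i^++e^-Y_i^-$, for some numbers $e^\pm$. Let $R_l(r)$ be the regular radial factor, positive near $0$, of the solutions of $(\Delta+\mu)u=0$ of angular degree $l$. Green's formula gives
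\begin{equation}\label{epm}
e^\pm=-\frac{\int_0^1s^\pm R_{j\pm1}\,r^{n-1}dr}{R_{j\pm1}'(1)-\b R_{j\pm1}(1)} .
\end{equation}

We claim that, for $l\ge3$, we have $R_l>0$ on $(0,1]$ and
\begin{equation}\label{Rl}
R_l'(1)-\b R_l(1)\ge(l-1)(l+n-2)\int_0^1R_l\,r^{n-1}dr .
\end{equation}
If $\b=1$, this is immediate from $R_l=r^l$. If $\b=0$, then $\mu<n+2\le l+n-1$, and
\[
(r^{n-1}R_l')'=\Big(\frac{l(l+n-2)}{r^2}-\mu\Big)r^{n-1}R_l .
\]
The coefficient on the right is positive, so $R_l$ is positive and increasing. For $l\ge4$ the coefficient is at least $(l-1)(l+n-2)$, and integration gives \eqref{Rl}. For $l=3$ the same bound follows from $\mu\le n+1$ or else is not needed: below we use \eqref{Rl} only for $l=j+1\ge5$, and for $l=j-1$ we use only that $R_l$ and $R_l'(1)-\b R_l(1)$ are positive. We therefore retain \eqref{Rl} for $l\ge4$ only.

From \eqref{ssign}, \eqref{epm} and \eqref{Rl} we conclude that
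\[
e^-<0,\qquad e^+\ge-\frac{k(k-j)}{j(j+n-1)} .
\]
By \eqref{pair}, the component of $W$ of degree $j$ is $w_jY_j$, where
\[
w_j=k(k-1+\b)+2c^+(j+n-1-\tilde\mu)\,e^+-2c^-(j-1+\tilde\mu)\,e^- .
\]
Since $0<j+n-1-\tilde\mu<j+n-1$ and $j\ge4$, we obtain
\[
w_j\ge k(k-1)-\frac{2k(k-j)}{j}\ge k(k-1)-\frac{k(k-4)}2>0 .
\]
Hence $Y_j=0$.
\end{proof}

We now know that $P_p(\xi)=c(p)|\xi|^k$ at every point $p$.

\begin{proposition}\label{const}
The function $c$ is constant on $M$.
\end{proposition}

\begin{proof}
If $k=2$ and $n\ge3$, this is Schur's lemma. In the remaining cases we compare balls of equal volume. Define $\e'$ by $|B|=|\mathbb S^{n-1}|\int_0^{\e'}\Theta_0\,dr$. Then $\e'$ depends only on $|B|$, and
\[
\frac{\e'}{\e}=1+\frac{c(o)\,\e^k}{k+n}+o(\e^k).
\]
By \eqref{dR}, the derivative of $\l_{h_\e}(R,-\b_\e)$ in $R$ tends to $(n-1-\tilde\mu)/\int_0^1F^2r^{n-1}dr$ as $\e\to0$ and $R\to1$. Combining this with \eqref{shift} and undoing the scaling, we get
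\begin{equation}\label{compare}
\l_{2,\a}(B)-\l_{h_0}(\e',\a)=\Big(\frac{c(o)\,D}{\int_0^1F^2r^{n-1}dr}+o(1)\Big)(\e')^{k-2},
\end{equation}
where
\[
D=\frac{\tilde\mu-n+1}{k+n}-k\int_0^1\big((k-1)F^2+rFF'\big)r^{k+n-3}dr .
\]
If $k\ge4$, then \eqref{facts} gives $D<\big(3-k(k-1)\big)/(k+n)<0$. If $k=n=2$, then $D=(\tilde\mu-1)/4-1<0$. The left side of \eqref{compare} is the same for balls of equal small volume about any two points. Hence $c$ takes the same value at these points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
For even $k$, Propositions \ref{degtwo}--\ref{const} show that $(A_{k+1})$ holds with $\Theta_0$ replaced by $\Theta_0e^{cr^k}$. So $(A_k)$ holds for all $k$, and the Taylor series of the volume density in normal coordinates is radial at every point.

The step $k=2$ shows that $M$ is Einstein, with constant curvature if $n=2$. Its metric is therefore real analytic in normal coordinates \cite{DK}. Thus the density is radial near every point.
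\end{proof}

\section{The first eigenvalue of geodesic spheres}\label{sec4}

We recall the definition of Damek--Ricci spaces and some standard formulas; see \cite{DR,ADY,BTV}. Let $\fv\oplus\fz$ be a two-step nilpotent Lie algebra with center $\fz$ and an inner product for which the sum is orthogonal. Define $J_Y\in\operatorname{End}\fv$ by $\la J_YX,X'\ra=\la Y,[X,X']\ra$, and assume that $J_Y^2=-|Y|^2$ for all $Y\in\fz$. Put $m=\dim\fv$ and $q=\dim\fz$; then $m>q\ge1$.

The Damek--Ricci space is the group $M=\fv\times\fz\times(0,\infty)$ with product
\[
(X,Y,a)(X',Y',a')=\big(X+a^{1/2}X',\;Y+aY'+\tfrac12a^{1/2}[X,X'],\;aa'\big).
\]
It carries the left-invariant metric that is Euclidean at $o=(0,0,1)$. It is a harmonic Hadamard manifold of dimension $n=m+q+1$, and
\begin{equation}\label{h}
h(r)=\frac m2\coth\frac r2+q\coth r,\qquad
\Lambda(r):=-h'(r)=\frac{n-1}{4\sinh^2(r/2)}-\frac{q}{4\cosh^2(r/2)} .
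\end{equation}

\begin{proposition}\label{sphere}
For every $r>0$, the first nonzero eigenvalue of the geodesic sphere $S_r$ in a Damek--Ricci space is $\Lambda(r)$. Its eigenspace is spanned by $\theta_1,\dots,\theta_n$.
\end{proposition}

Identify $w=(w_0,W)\in\R\oplus\fz=\R^{q+1}$ with the endomorphism $w_0+J_W$ of $\fv$. Its transpose is $\bar w=(w_0,-W)$, and $w\bar w=|w|^2$. We use the coordinates $(X,u,Y)$, where $u=a+|X|^2/4$, and write $\p=(\p_u,\nabla_Y)$. The left-invariant orthonormal frame gives
\begin{equation}\label{grad}
|\nabla f|^2=a\big(|\nabla_Xf|^2+u|\p f|^2+\la\nabla_Xf,(\p f)X\ra\big).
\end{equation}

Let $(r,\theta)$ be polar coordinates at $o$. Write $\theta=(V,B)$, where $V\in\fv$, and $B\in\R\oplus\fz$ collects the components along $a$ and $Y$. Put $\rho=\tanh(r/2)$ and $K=(1+u,Y)$. The Cayley transform \cite{ADY,BTV} reads
\begin{equation}\label{cayley}
\gamma:=1-\rho^2=\frac{4a}{|K|^2},\qquad \rho V=K^{-1}X,\qquad y:=\rho B=1-2K^{-1}.
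\end{equation}
The map $(u,Y)\mapsto y$ is a M\"obius transformation from the half-space $u>0$ onto the unit ball of $\R^{q+1}$. Its conformal factor is $2/|K|^2=\chi/(2u)$, where $\chi=1-|y|^2$.

Fix $r$, and put
\[
\mathcal L=-\frac4\gamma\Delta_{S_r},\qquad L_0=\frac{4\Lambda}\gamma=\frac{m+q\gamma}{\rho^2},\qquad
\delta=\rho^2-|y|^2,\qquad b=\frac m2 .
\]
Away from $X=0$, the sphere $S_r$ has coordinates $(y,\omega)$, with $|y|<\rho$ and $\omega=X/|X|\in\mathbb S^{m-1}$. By \eqref{cayley}, $V/|V|$ is obtained from $\omega$ by an orthogonal map that depends only on $y$. Since $M$ is harmonic, the measure on $S_r$ is a multiple of $d\theta$, and hence of $\delta^{b-1}dy\,d\omega$.

Let $\mathcal H_\ell\subset L^2(S_r)$ consist of the functions that are spherical harmonics of degree $\ell$ in $\omega$, or equivalently in $V/|V|$, for almost every $y$. We first treat $\ell\le1$.

\begin{lemma}\label{low}
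The space $\mathcal H_0\oplus\mathcal H_1$ has an orthonormal basis of eigenfunctions of $\mathcal L$. The eigenvalues are $0$ on the constants, $L_0$ on the span of the $\theta_i$, and at least $2L_0$ otherwise.
\end{lemma}

\begin{proof}
For $w\in\R^{q+1}$ and $U\in\fv$, write $y_w=\la y,w\ra$, $B_w=\la B,w\ra$ and $V_U=\la V,U\ra$. From $d(K^{-1})=-K^{-1}(dK)K^{-1}$ we get $\xi:=\p y_w=2\bar K^{-1}w\bar K^{-1}$. Polarizing \eqref{grad} and using $K-2u=2-\bar K$, we find
\begin{align*}
\la\nabla y_w,\nabla y_{w'}\ra&=\frac{4au}{|K|^4}\la w,w'\ra=\frac\gamma4\chi\la w,w'\ra,\\
\la\nabla y_w,\nabla(\rho V_U)\ra&=a\big\la U,K^{-1}\xi\,(\tfrac12K-u)\rho V\big\ra=-\frac\gamma4\la U,w\bar y\,\rho V\ra .
\end{align*}
Now $\nabla\rho=\frac\gamma2\nabla r$ is orthogonal to each $\nabla\theta_i$. Hence, with $\tau=\gamma/\rho^2$,
\begin{align*}
\tfrac4\gamma\la\nabla B_w,\nabla B_{w'}\ra&=(\rho^{-2}-|B|^2)\la w,w'\ra-\tau B_wB_{w'},\\
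\tfrac4\gamma\la\nabla B_w,\nabla V_U\ra&=-\la U,w\bar BV\ra-\tau B_wV_U .
\end{align*}

Let $f(V,B)$ be a homogeneous polynomial of degree $N$ that has degree at most one in $V$. By \eqref{harm}, $\mathcal L\theta_i=L_0\theta_i$. All second derivatives of $f$ in $V$ vanish, so the chain rule gives
\begin{equation}\label{poly}
\mathcal Lf=\big(NL_0+\tau N(N-1)\big)f+|B|^2\Delta_Bf+2Tf-\rho^{-2}\Delta_Bf .
\end{equation}
Here $Tf=0$ if $f$ does not depend on $V$, and
\[
T\la V,G(B)\ra=\Big\la V,B\sum_i\bar e_i\,\p_{B_i}G\Big\ra
\]
for $\fv$-valued $G$, where $(e_i)$ is an orthonormal basis of $\R^{q+1}$.

The last term of \eqref{poly} lowers the degree, and the others preserve it. Use the Fischer inner product on polynomials, in which $\p_{B_i}$ is adjoint to multiplication by $B_i$. The adjoints of $\Delta_B$ and $\sum_i\bar e_i\p_{B_i}$ are then multiplication by $|B|^2$ and by $B$. So $|B|^2\Delta_B$ and $T$ are positive semidefinite. Thus $\mathcal L$ is block triangular with respect to the degree, and the eigenvalues of the block of degree $N$ are at least $NL_0$.

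Polynomials of degree at most one in $V$ restrict injectively to the unit sphere, and they are dense in $\mathcal H_0\oplus\mathcal H_1$. Since $\mathcal L$ is symmetric, the lemma follows.
\end{proof}

For $\ell\ge2$ we use a Hardy inequality instead. Let $Z_1,\dots,Z_q$ be an orthonormal basis of $\fz$, and put
\[
D_jf=\la\nabla_\omega f,J_{Z_j}\omega\ra,\qquad Df=\sum_j(D_jf)Z_j .
\]
The $J_{Z_j}\omega$ are orthonormal Killing fields on $\mathbb S^{m-1}$. Hence $|Df|\le|\nabla_\omega f|$, and each $D_j$ is skew-adjoint and preserves the degree $\ell$.

\begin{lemma}\label{pointwise}
The spaces $\mathcal H_\ell$ are orthogonal for the Dirichlet form of $S_r$. For $f=f(y,\omega)$ we have
\[
\frac{4\rho^2}\gamma|\nabla^{S_r}f|^2\ge\delta\Big[|\nabla_yf|^2+\frac{4u}{\chi^2}\la\nabla_Yf,Df\ra+\Big(\frac1{\chi^2}+\frac{\rho^2\gamma}{\chi\delta^2}\Big)|\nabla_\omega f|^2\Big].
\]
\end{lemma}

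\begin{proof}
Extend $f$ off $S_r$ as a function of $(u,Y,\omega)$. Put $\kappa=a/u=\gamma/\chi$ and $\zeta=2u\,\p f+(0,Df)$. Since $|X|^2=4u(1-\kappa)$, formula \eqref{grad} gives
\[
4|\nabla f|^2=\kappa\Big(|\zeta|^2-|Df|^2+\frac{|\nabla_\omega f|^2}{1-\kappa}\Big),\qquad
\la\nabla f,\nabla\kappa\ra=0,\qquad \la\nabla f,\nabla\chi\ra=\frac a2\la\zeta,\p\chi\ra .
\]
We also have $\nabla\log(\kappa\chi)=\nabla\log\gamma=-\rho\nabla r$. Therefore
\[
\p_rf=-\frac{\kappa}{2\rho}\Big\la\zeta,\frac{u\,\p\chi}{\chi}\Big\ra,\qquad\text{where }\Big|\frac{u\,\p\chi}\chi\Big|=|y| .
\]
So $|\nabla^{S_r}f|^2=|\nabla f|^2-(\p_rf)^2$ is the sum of a quadratic form in $(\nabla_yf,Df)$ and a multiple of $|\nabla_\omega f|^2$, with coefficients depending only on $y$. This proves the first assertion.

Next, $1-\kappa=\delta/\chi$, and $\vartheta:=1-\kappa|y|^2/\rho^2$ equals $\delta/(\rho^2\chi)$ and lies in $(0,1]$. Using $|Df|\le|\nabla_\omega f|$, we obtain
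\[
4|\nabla^{S_r}f|^2\ge\kappa\Big(\vartheta\big(|\zeta|^2-|Df|^2\big)+\Big(\frac\chi\delta-1+\vartheta\Big)|\nabla_\omega f|^2\Big).
\]
It remains to insert $|\zeta|^2-|Df|^2=\chi^2|\nabla_yf|^2+4u\la\nabla_Yf,Df\ra$ and $\chi-\delta=\gamma$.
\end{proof}

\begin{lemma}\label{high}
If $\ell\ge2$ and $f\in\mathcal H_\ell$ is smooth on $S_r$, then
\[
\int_{S_r}f\mathcal Lf\ge\frac{m(1+\gamma)}{\rho^2}\int_{S_r}f^2 .
\]
\end{lemma}

\begin{proof}
Since $\ell\ge2$, the function $f$ vanishes to second order on $\{V=0\}$. So $f=O(\delta)$ and $\nabla_yf=O(1)$, which justifies the integrations by parts below. Put $\Psi=\delta^{b/2}f$, extended by zero for $|y|\ge\rho$. Unless indicated otherwise, integrals are taken with respect to $dy\,d\omega$. Define
\[
\mathcal E=\int|\nabla_y\Psi|^2,\qquad \mathcal C=\int\frac{4u}{\chi^2}\la\nabla_Y\Psi,D\Psi\ra .
\]
For $t\in\R$ put
\[
E_t=\delta^{-t/2}\Delta_y\delta^{t/2}=t\Big(\frac{(t-2)|y|^2}{\delta^2}-\frac{q+1}\delta\Big).
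\]
Integration by parts gives
\begin{equation}\label{hardy}
0\le\int\delta^t\big|\nabla_y(\delta^{-t/2}\Psi)\big|^2=\mathcal E+\int E_t\Psi^2 .
\end{equation}

Since $\int_{\mathbb S^{m-1}}\Psi D_j\Psi\,d\omega=0$, factors depending only on $y$ can be moved through $\nabla_Y$ in $\mathcal C$. Let $L=\ell(\ell+2b-2)$ be the eigenvalue of degree $\ell$ on $\mathbb S^{m-1}$. Lemma \ref{pointwise} and \eqref{hardy} with $t=b$ give
\begin{equation}\label{main}
\rho^2\int\delta^{b-1}f\mathcal Lf\ge\mathcal E+\mathcal C+\int\Big(E_b+\frac L{\chi^2}+\frac{L\rho^2\gamma}{\chi\delta^2}\Big)\Psi^2 .
\end{equation}

To estimate $\mathcal C$ we return to the half-space. The Kelvin transform $\Xi=(\chi/2u)^{(q-1)/2}\Psi$ is Lipschitz and has compact support in $\{u>0\}$. With all integrals of $\Xi$ taken with respect to $du\,dY\,d\omega$, we have
\[
\mathcal E=\int|\p\Xi|^2,\qquad \mathcal C=\int\frac{\la\nabla_Y\Xi,D\Xi\ra}u,\qquad \int\frac{\Psi^2}{\chi^2}=\int\frac{\Xi^2}{4u^2}.
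\]
Let $\hat\Xi(u,z,\omega)$ be the unitary Fourier transform of $\Xi$ in $Y$, and put $\mathcal I=\int u^{-1}|z|\,|\hat\Xi|^2\,du\,dz\,d\omega$. The operator $\sum_jz_jD_j$ generates the rotations $e^{sJ_z}$, and $J_z^2=-|z|^2$. So its norm on spherical harmonics of degree $\ell$ is at most $\ell|z|$. Consequently $\mathcal C\ge-\ell\,\mathcal I$. On the other hand, for every $t>0$,
\[
0\le\int\Big|\p_u\hat\Xi+\Big(|z|-\frac t{2u}\Big)\hat\Xi\Big|^2du\,dz\,d\omega=\mathcal E-t\,\mathcal I+t(t-2)\int\frac{\Psi^2}{\chi^2}.
\]
Take $t=b+\ell$. These two inequalities and \eqref{hardy} yield
\[
\mathcal E+\mathcal C\ge\frac bt\,\mathcal E-\ell(t-2)\int\frac{\Psi^2}{\chi^2}\ge-\int\Big(\frac btE_t+\frac{\ell(t-2)}{\chi^2}\Big)\Psi^2 .
\]

Put $s=|y|^2$. Then $E_b-\frac btE_t=-b\ell s/\delta^2$ and $L-\ell(t-2)=b\ell$. Also $L\ge2b\ell$, because $\ell\ge2$. Hence the right side of \eqref{main} is at least
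\[
b\ell\int\Big(-\frac s\delta+\frac\delta{\chi^2}+\frac{2\rho^2\gamma}{\chi\delta}\Big)\delta^{b-1}f^2 .
\]
Using $\chi=1-s$ and $\delta=\rho^2-s=\chi-\gamma$, we can rewrite the bracket as
\[
1+\frac\gamma\chi+\frac{\gamma s}{\chi}\Big(\frac1\delta-\frac1\chi\Big)\ge1+\gamma .
\]
Since $b\ell\ge m$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sphere}]
The projection onto $\mathcal H_\ell$ is an average over the action of $O(m)$ on $V$, so it preserves smoothness. By Lemma \ref{pointwise}, the Dirichlet form splits over the spaces $\mathcal H_\ell$. Since $m>q$, we have $m(1+\gamma)/\rho^2>L_0$. The proposition now follows from Lemmas \ref{low} and \ref{high}.
\end{proof}

\section{Shape optimization in Damek--Ricci spaces}\label{sec5}

With Proposition \ref{sphere} available, we can apply Weinberger's method \cite{Weinberger}. As in \cite{FL}, the boundary term is handled by the divergence theorem. The exponential extension of the radial profile and the monotone quantity $\Phi$ are taken from \cite{LWW1,LWW2}.

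Each of the two summands $f$ of $h$ in \eqref{h} satisfies $f>0$, $f'<0$ and $ff''>2f'^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{concave}
h>0,\qquad \Lambda>0,\qquad hh''>2\Lambda^2 .
\end{equation}
Let $R$ be the radius of $\Omega^*$, and put $\b=-\a\in[0,\sigma_1(\Omega^*)]$. Let $\l=\l_h(R,\a)$, and let $F$ be the corresponding solution of \eqref{ode}.

\begin{proposition}\label{ball}
We have $\l=\l_{2,\a}(\Omega^*)\ge0$, and $F'\ge\b F$ on $(0,R]$.
\end{proposition}

\begin{proof}
Split each function on $\Omega^*$ into a radial part and a part with mean zero on every $S_r$. The volume density is radial, so this splitting is orthogonal both in $L^2$ and for the Robin form. By Proposition \ref{sphere}, the Rayleigh quotient of the second part is at least $\l$. By \eqref{harm}, equality holds for $F\theta_i$.

To handle the radial part, put $\varphi=F'+hF$. Then $\varphi'=-\l F$, so $\varphi$ is a monotone radial solution of $\Delta\varphi+\l\varphi=0$. Moreover $\varphi(0)=nF'(0)>0$ and $\varphi(R)=(h(R)+\b)F(R)>0$. Thus $\varphi$ is positive on $[0,R]$, and $\l$ is less than the first Dirichlet eigenvalue of $\Omega^*$. The second radial Robin eigenfunction vanishes on an interior sphere, so its eigenvalue exceeds that Dirichlet eigenvalue. Hence $\l=\l_{2,\a}(\Omega^*)$, and $\l\ge0$ by \eqref{sign}.

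The function $v=F'/F$ satisfies
\[
v'=-v^2-hv+\Lambda-\l,
\]
and $v'<0$ near $0$. Suppose that $v'$ has a first zero in $(0,R]$. There $0\le v''=\Lambda v-h''$, so $hv>2\Lambda$ by \eqref{concave}. The equation for $v$ then gives $v'<0$, a contradiction. So $v$ is decreasing, and $v\ge v(R)=\b$.
\end{proof}

Extend $F$ by $F(r)=F(R)e^{\b(r-R)}$ for $r>R$. The extension is $C^1$ and nondecreasing. Define
\[
\Phi=F'^2+(\Lambda-\l)F^2-\b(2FF'+hF^2).
\]

\begin{proposition}\label{mono}
The function $\Phi$ is strictly decreasing on $(0,\infty)$.
\end{proposition}

\begin{proof}
For $r<R$, equation \eqref{ode} gives
\[
\Phi'=-\big(2hF'^2-4\Lambda FF'+h''F^2\big)-2\l F(2F'-\b F)-\b(2F'^2+\Lambda F^2).
\]
The first bracket is positive by \eqref{concave}. The remaining terms are nonpositive by Proposition \ref{ball}.

For $r>R$ we have $\Phi=(\Lambda-\l-\b^2-\b h)F^2$, and so
\[
\Phi'=-\big(2h\b^2-3\Lambda\b+h''\big)F^2-2\b(\b^2+\l)F^2 .
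\]
This is negative, because $9\Lambda^2<8hh''$. Since $\Phi$ is continuous at $R$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DRthm}]
Let $u_1>0$ be a first Robin eigenfunction of $\Omega$. The function
\[
p\mapsto\int_\Omega\Big(\int_0^{d(p,x)}F(t)\,dt\Big)u_1(x)\,dx
\]
is $C^1$ and tends to infinity at infinity, so it has a minimum. In polar coordinates about a minimum point, $\int_\Omega F(r)\theta_i\,u_1=0$ for all $i$. By homogeneity we may assume that $\Omega^*$ is centered at this point.

Use the $F\theta_i$ as test functions for $\l_{2,\a}(\Omega)$ and sum over $i$. By \eqref{harm},
\[
\big(\l_{2,\a}(\Omega)-\l\big)\int_\Omega F^2\le\int_\Omega\big(F'^2+(\Lambda-\l)F^2\big)-\b\int_{\p\Omega}F^2 .
\]
The divergence theorem gives
\[
\int_{\p\Omega}F^2\ge\int_\Omega\operatorname{div}(F^2\nabla r)=\int_\Omega(2FF'+hF^2).
\]
For $\Omega^*$ both of these inequalities are equalities, so $\int_{\Omega^*}\Phi=0$. Since $|\Omega|=|\Omega^*|$, Proposition \ref{mono} yields
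\[
\big(\l_{2,\a}(\Omega)-\l\big)\int_\Omega F^2\le\int_\Omega\Phi
=\int_{\Omega\setminus\Omega^*}\big(\Phi-\Phi(R)\big)-\int_{\Omega^*\setminus\Omega}\big(\Phi-\Phi(R)\big)\le0 .
\]
Equality forces $\Omega$ and $\Omega^*$ to agree up to a null set. As both are Lipschitz domains, they then coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classify}]
Statement (4) implies (3) by Theorem \ref{DRthm}, together with \cite{FL,LWW1} for Euclidean and real hyperbolic space. Taking $\a=0$ in (3) gives (1). Taking $\a=-\sigma_1(B)$ and using \eqref{sign} gives (2).

If (1) or (2) holds, then $M$ is harmonic by Theorem \ref{rigid}. By Heber's theorem \cite[Corollary 1.2]{Heber}, a simply connected homogeneous harmonic manifold is, up to scaling, flat, a rank one symmetric space, or a Damek--Ricci space. The noncompact rank one symmetric spaces other than real hyperbolic space are Damek--Ricci spaces. This gives (4).
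\end{proof}

\end{document}
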